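# Global Regularity for the Three-Dimensional Anharmonic Oscillator Model of Nonlinear Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maxwell's equations on $\mathbb R^3$ coupled to a field of anharmonic oscillators with potential $V$. In 1996, Joly, Métivier and Rauch proved that smooth solutions are global when the second and third derivatives of $V$ are bounded. This excludes the quartic potential of a Kerr medium and every other anharmonic polynomial. We prove global regularity, for data of any size, for all polynomial potentials with positive definite leading part, and for potentials growing as fast as iterated exponentials. For isotropic polynomials the sign condition is also necessary. For potentials of polynomial growth and bounded measurable media, we construct global solutions for all finite energy data. These are unique when the oscillator data are bounded and the initial fields have square integrable curls. The proof adapts Patel's method of spherical means and successive moment bounds for the relativistic Vlasov–Maxwell system.

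## 1 Introduction

Consider light travelling through a dielectric whose bound charges behave as classical oscillators. Their displacement is a vector $q(t,x)\in\mathbb R^m$. It produces the polarization $P=\Gamma(x)q$, where $\Gamma$ is a bounded real $3\times m$ matrix function on $\mathbb R^3$. The displacement and the fields $E,B$ obey

$$\partial_tE=\nabla\times B-\partial_tP,\qquad \partial_tB=-\nabla\times E,\tag{1}$$

$$\partial_t^2q+\nu\,\partial_tq+\nabla V(q)=\Gamma^{\mathsf T}E,\tag{2}$$

$$\nabla\cdot(E+P)=0,\qquad\nabla\cdot B=0.\tag{3}$$

Here $\nu\ge0$ is a constant, and the data $(E,B,q,\partial_tq)|_{t=0}=(E_0,B_0,q_0,q_1)$ are always assumed to satisfy (3). For $m=3$ and $\Gamma=\mathrm{Id}$ this is the anharmonic oscillator model of nonlinear optics [2]. The Kerr effect corresponds to a quartic term in $V$. Larger $m$ allows several resonances, and $\Gamma$ may vanish in regions of vacuum.

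### 1.1 Notation

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$. The projection onto divergence free fields is $\mathbb P$, and $\mathbb Q=\mathrm{Id}-\mathbb P$. Both are bounded on $L^r$ for $1<r<\infty$, with norm at most $Cr$ when $r\ge2$. We set

$$A_sh(x)=\frac1{4\pi}\int_{\mathbb S^2}h(x+s\omega)\,d\omega,\qquad \mathcal Ih(t,x)=\int_0^t|h(s,x)|\,ds.$$

All estimates are made on an arbitrary finite interval $[0,T]$, or on the part of it where the solution exists. The constant in $\lesssim$ may depend on $T,V,\nu,\Gamma$ and the data, but not on $t$.

### 1.2 Preliminaries

**Definition 1.** Let $V\in C^\infty(\mathbb R^m)$, with $V(0)=0$ and $\nabla V(0)=0$. We call $V$ *admissible* if there are constants $\lambda\geq 0$, $C>0$ and a convex function $\Phi\in C^1([0,\infty))$, with $\Phi(0)=0$ and $\Phi'(0)\ge1$, such that

$$\Phi(|q|)^2\le C\big(V(q)+\lambda|q|^2\big),\qquad|\nabla^2V(q)|\le C\,\Phi'(|q|)^2,\qquad\Phi'\le C(1+\Phi)^{4/3}.\tag{4}$$

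We say that $V$ has *order* $k>2$ if one can take $\Phi(r)=r+r^{k/2}$.

The following potentials, normalized so that $V(0)=0$ and $\nabla V(0)=0$, are admissible.

- Every $V$ with bounded Hessian. Take $\Phi(r)=r$.
- Every polynomial of degree $k>2$ whose homogeneous part of degree $k$ is positive definite. It has order $k$. No convexity is required, so $\frac12|q|^2-\frac14|q|^4+\frac16|q|^6$ is allowed.
- $e^{|q|^2}-1$, with $\Phi(r)=r+e^{r^2/2}-1$, and likewise $\exp(e^{|q|^2})-e$.

Integrating the second inequality in (4) along rays gives $|\nabla V|\lesssim\Phi\Phi'$ and $|V|\lesssim\Phi^2$. Hence the *amplitude* of the oscillator,

$$a=\big(|\partial_tq|^2+2V(q)+2\lambda|q|^2\big)^{1/2},\tag{5}$$

is comparable to $|\partial_tq|+\Phi(|q|)$, and

$$|q|\lesssim a,\qquad|\nabla V(q)|\lesssim a+a^\beta.\tag{6}$$

We can always take $\beta=7/3$. If $V$ has order $k$, we take $\beta=2-2/k$, and then also $|q|\lesssim a^{2/k}$. We call the norms $\|a\|_r$ *moments*.

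When $V$ has order $k$, a *finite energy solution* is a distributional solution of the Cauchy problem such that, for every $T$,

$$E,B,\partial_tq\in L^\infty([0,T];L^2),\qquad q\in L^\infty([0,T];L^2\cap L^k).$$

For such a solution $\partial_t^2q$ is locally integrable. So (2) holds as an ordinary differential equation for almost every $x$.

**Proposition 2.** *For an $H^2$ solution or a finite energy solution, we have for almost every $x$*

$$a(t,x)\lesssim a(0,x)+\int_0^t|\Gamma^{\mathsf T}E(s,x)|\,ds.\tag{7}$$

*Moreover, the quantity*

$$\int\Big(\tfrac12\big(|E|^2+|B|^2+|\partial_tq|^2\big)+V(q)\Big)dx+\nu\int_0^t\|\partial_tq\|_2^2\,ds\tag{8}$$

*is constant, and*

$$\|E(t)\|_2+\|B(t)\|_2+\|a(t)\|_2\lesssim\|E_0\|_2+\|B_0\|_2+\|a(0)\|_2.\tag{9}$$

*The constants in (7) and (9) depend only on $T,V,\nu$.*

*Proof.* By (2),
$$\partial_ta^2=2\partial_tq\cdot(\Gamma^{\mathsf T}E+2\lambda q-\nu\partial_tq)\le Ca\,(|\Gamma^{\mathsf T}E|+a).$$
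This gives (7), and it does so for any force integrable in time. The pair $(E,B)$ solves the linear Maxwell equations with a current in $L^\infty_tL^2_x$. Hence $\frac d{dt}(\|E\|_2^2+\|B\|_2^2)=-2\int E\cdot\Gamma\partial_tq\,dx$. Adding the two identities gives (8), and Gronwall's inequality gives (9). ∎

Next we decompose the electric field as $E=E_\perp+E_\parallel$, where $E_\perp=\mathbb PE$. By (1)–(3),

$$E_\parallel=-\mathbb QP,\qquad \Box E_\perp=g:=\mathbb P\,\Gamma\big(\nabla V(q)+\nu\partial_tq-\Gamma^{\mathsf T}E\big).$$

Kirchhoff's formula gives

$$E_\perp=E_{\rm f}+Wg,\qquad Wg(t)=\int_0^ts\,A_sg(t-s)\,ds.\tag{10}$$

Here $E_{\rm f}$ is the free wave with Cauchy data $(\mathbb PE_0,\ \nabla\times B_0-\mathbb P\Gamma q_1)$. Splitting $\nabla V(q)$ according to whether $a\le1$, and using (6) and (9), we write

$$g=\mathbb Pg_1+\mathbb Pg_2,\qquad\|g_1(t)\|_2\lesssim1,\qquad|g_2|\lesssim a^\beta\,\mathbf 1_{\{a>1\}}.\tag{11}$$

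Finally, (7) gives the moment estimate

$$\|a(t)\|_r\lesssim\|a(0)\|_r+\|\mathcal IE_\perp(t)\|_r+r\int_0^t\|q(s)\|_r\,ds,\qquad2\le r<\infty,\tag{12}$$

with a constant independent of $r$.

### 1.3 Previous Results

We call $\Gamma$ *smooth* if all its derivatives are bounded. The system is semilinear and symmetric hyperbolic. Picard iteration and Moser's inequality $\|\nabla V(q)\|_{H^s}\le C(\|q\|_\infty)\|q\|_{H^s}$ give the following standard continuation criterion.

**Theorem 3.** *Let $V\in C^\infty$ with $\nabla V(0)=0$, let $\Gamma$ be smooth, and let $s\ge2$ be an integer. Data in $H^s$ have a unique maximal solution $(E,B,q,\partial_tq)\in C([0,T_*);H^s)$. If $T_*<\infty$, then $q$ is unbounded on $[0,T_*)\times\mathbb R^3$.*

The envelope approximation of the model is a nonlinear Schrödinger equation, whose solutions can blow up by self-focusing. Joly, Métivier and Rauch [6] showed that the full system has no such singularities if the nonlinearity saturates.

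**Theorem 4** ([6]). *For the model with $m=3$, $\Gamma=\mathrm{Id}$ and $\nu=0$, smooth solutions are global if the second and third derivatives of $V$ are bounded.*

Jochmann [5] studied long time behavior for globally Lipschitz restoring forces. There are parallel theories for the Maxwell–Bloch equations [3] and for ferromagnetic media [7], unified by Dumas and Sueur [4]. In those two models the state of the matter is bounded pointwise by the structure of its equation. Equation (2) gives no such bound, and the energy controls only $\|a\|_2$. We know of no earlier large-data regularity theorem in three dimensions with $\nabla^2V$ unbounded, even for $V=\frac12|q|^2+\frac14|q|^4$.

Our method comes from the relativistic Vlasov–Maxwell system. Building on Luk–Strain [10] and Kunze [8], Patel [14] bounds momentum moments by time integrals of the field. He bounds the field by superpositions $W_\alpha$ of spherical means of lower moments, and raises the order of the moment in steps. He concludes by integrating the field along characteristics, following Pallard [13]. Large-data regularity for that system has recently been announced in [12], which we do not use.

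### 1.4 Main Results

Our first result removes the saturation hypothesis from Theorem 4.

**Theorem 5.** *Let $V$ be admissible, let $\Gamma$ be smooth, and let $s\ge2$ be an integer. For all data in $H^s(\mathbb R^3)$, the system (1)–(3) has a unique solution $(E,B,q,\partial_tq)\in C([0,\infty);H^s)$. In particular, data in $\bigcap_sH^s$ give solutions that are smooth for all time.*

#### 1.4.1 Outline of Proof

The amplitude $a$ takes the place of the momentum in [14]. The characteristics are the lines $x=\text{const}$, and $W$ is Patel's operator $W_1$. By (12), only the time integral of $|E_\perp|$ along these lines matters. We bound it by a lower moment and interpolate with the energy. This yields first $a\in L^6$ and then $\mathcal IE_\perp\in L^\infty$.

The field $E_\parallel=-\mathbb QP$ needs a different argument, since it gains no regularity and $\mathbb Q$ is unbounded on $L^\infty$. Let $R$ be the running maximum of $|q|$. The linearization of (2) is of second order, so $\nabla q$ grows at the rate $\Phi'(R)$ rather than $\Phi'(R)^2$. A logarithmic inequality of the type used in [1] then gives $\|E_\parallel\|_\infty\lesssim1+R\,\Phi'(R)$. Thus a majorant of $\Phi(R)$ grows at a rate at most $CR\,\Phi'(R)$. The factor $\Phi'(R)$ cancels, however fast $\Phi$ grows.

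Our second result allows rough data and discontinuous media, such as a dielectric body in vacuum.

**Theorem 6.** *Let $V$ have order $k>2$ and let $\Gamma\in L^\infty$. Let $E_0,B_0,q_1\in L^2$ and $q_0\in L^2\cap L^k$.*

*(a) There is a global finite energy solution.*

*(b) If $k\le4$, every finite energy solution satisfies $\sup_{t\le T}\|E(t)-E_{\rm f}(t)\|_k\le C$. The constant depends on the data only through the right side of (9).*

*(c) If also $q_0,q_1\in L^\infty$ and $\nabla\times E_0,\nabla\times B_0\in L^2$, then there is only one finite energy solution. It satisfies $\sup_{t\le T}\|a(t)\|_r\lesssim r^{k/(k-2)}$ for all $r\geq k$.*

Part (b) says that a Kerr medium cannot concentrate electric energy beyond what the free wave does. We do not prove uniqueness for arbitrary finite energy data.

#### 1.4.2 Outline of Proof

For (a), the smoothing effect of $W$ makes $E_\perp$ compact. We treat $E_\parallel$ by commuting $\mathbb Q$ with a cutoff that depends only on the weak limit. This device is due to Joly, Métivier and Rauch [7]. For (c), the moments of a weak solution are not known to be finite in advance, so we raise them one step at a time as in [14]. Uniqueness then follows by Yudovich's argument [16]. We use the extra room given by a second order equation, as Miot [11] did for the Vlasov–Poisson system.

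Theorem 5 and an elementary example decide the isotropic polynomial case completely.

**Theorem 7.** *Let $m=3$, $\Gamma=\mathrm{Id}$ and $V(q)=v(|q|^2)$, where $v$ is a polynomial of degree at least two with $v(0)=0$. All data in $C_c^\infty$ give global smooth solutions if and only if the leading coefficient of $v$ is positive.*

## 2 The Operator $W$

We recall the averaging theorem of Strichartz [15] and Littman [9].

**Theorem 8.** *The operator $A_1$ is bounded from $L^p(\mathbb R^3)$ to $L^r(\mathbb R^3)$ when $(\frac1p,\frac1r)$ lies in the closed triangle $\mathcal T$ with vertices $(0,0)$, $(1,1)$ and $(\frac34,\frac14)$.*

Let $J_\epsilon$ be a standard mollifier in $x$.

**Lemma 9.** *Let $0\le t\le T$.*

*(i) If $(\frac1p,\frac1r)\in\mathcal T$, then*
$$\|Wg(t)\|_r\lesssim\int_0^t(t-s)^{1-3(\frac1p-\frac1r)}\|g(s)\|_p\,ds.$$

*(ii) If $0\le\frac1p-\frac1r<\frac23$, or if $(p,r)=(\frac65,6)$, then*
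$$\|\mathcal IWg(t)\|_r\lesssim\int_0^t\|g(s)\|_p\,ds.$$

*(iii) A free wave $u$ with Cauchy data $(u_0,u_1)$ satisfies*
$$\|\mathcal Iu(T)\|_2+\|\mathcal Iu(T)\|_\infty\lesssim\|u_0\|_{H^1}+\|u_1\|_2.$$

*(iv) If $1<p\le2$, then*
$$\|(1-J_\epsilon)Wg(t)\|_p\lesssim\epsilon^{2(1-1/p)}\int_0^t\|g(s)\|_p\,ds.$$

*Proof.* By scaling, Theorem 8 gives $\|A_s\|_{L^p\to L^r}\lesssim s^{-3(1/p-1/r)}$. This proves (i).

Let $N(y)=(4\pi|y|)^{-1}\mathbf 1_{|y|\le T}$. In polar coordinates, $\int_0^Ts\,A_sh\,ds=N*h$. Therefore

$$\mathcal IWg(t)\le\int_0^t\int_0^{t-\tau}s\,A_s|g(\tau)|\,ds\,d\tau\le\int_0^tN*|g(\tau)|\,d\tau.$$

This is Pallard's change of variables for a particle at rest. Since $N\in L^\kappa$ for $1\le\kappa<3$, Young's inequality gives the first case of (ii). The Hardy–Littlewood–Sobolev inequality gives the second.

For (iii), the $L^2$ bound follows from Plancherel's theorem. For smooth data, Kirchhoff's formula gives $|u(t)|\le A_t|u_0|+tA_t(|\nabla u_0|+|u_1|)$. Hence

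$$\mathcal Iu(T,x)\le\int_{|y|\le T}\frac{|u_0(x+y)|}{4\pi|y|^2}\,dy+N*(|\nabla u_0|+|u_1|)(x).$$

Now use $|y|^{-2}\in L^{6/5}_{\rm loc}$, the embedding $H^1\subset L^6$, and $N\in L^2$. General data follow by density.

For (iv), the symbol of $sA_s$ is $\sin(s|\xi|)/|\xi|$. So $(1-J_\epsilon)sA_s$ has norm $O(\epsilon)$ on $L^2$. Its norm on $L^1$ is at most $2T$, and we interpolate. ∎

## 3 Estimates on $E_\perp$

In this section and the next, we assume the hypotheses of Theorem 5. We consider the solution of Theorem 3 on $[0,T_*)$, and we suppose that $T_*\le T<\infty$. For each $t<T_*$ we have $a(t)\in L^2\cap L^\infty$, with locally bounded norms.

**Proposition 10.** *For $t<T_*$,*

$$\|a(t)\|_6+\|\mathcal IE_\perp(t)\|_\infty\lesssim1.$$

*Proof.* We use (11) with $\beta=7/3$. Since $\frac56=\frac16+\frac43\cdot\frac12$, Hölder's inequality and (9) give

$$\|g_2\|_{6/5}\lesssim\|a\|_6\|a\|_2^{4/3}\lesssim\|a\|_6.$$

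Apply Lemma 9(ii) with $(p,r)=(2,6)$ to $\mathbb Pg_1$, and with $(p,r)=(\frac65,6)$ to $\mathbb Pg_2$. Apply Lemma 9(iii) to $E_{\rm f}$. We obtain

$$\|\mathcal IE_\perp(t)\|_6\lesssim1+\int_0^t\|a(s)\|_6\,ds.$$

By (12) and (6), the same bound holds for $\|a(t)\|_6$. Gronwall's inequality gives $\|a(t)\|_6\lesssim1$.

Since $|g_2|\lesssim a^3$, it follows that $\|g(t)\|_2\lesssim1$. Lemma 9(ii) with $(p,r)=(2,\infty)$ and Lemma 9(iii) now bound $\|\mathcal IE_\perp(t)\|_\infty$. ∎

## 4 Estimates on $E_\parallel$

Define

$$R(t)=\sup_{0\le\tau\le t}\|q(\tau)\|_\infty.$$

This function is continuous and nondecreasing on $[0,T_*)$. No constant in this section depends on $R$.

**Lemma 11.** *For $t<T_*$ we have $\log\big(2+\|\nabla P(t)\|_4\big)\lesssim\Phi'(R(t))$.*

*Proof.* Fix $t$ and set $\Omega=\Phi'(R(t))\ge1$. For $\tau\le t$, let $u(\tau)$, $w(\tau)$, $z(\tau)$ be the $W^{1,4}$ norms of $q$, $\partial_tq$, $E$ respectively. They are finite because $H^2\subset W^{1,4}$.

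By (4) and the monotonicity of $\Phi'$, we have $|\nabla^2V|\lesssim\Omega^2$ on the ball of radius $R(t)$. Hence $\|\nabla V(q)\|_{W^{1,4}}\lesssim\Omega^2u$, and so

$$\|\partial_t^2q\|_{W^{1,4}}+\|g\|_{W^{1,4}}\lesssim\Omega^2u+w+z.\tag{13}$$

Put

$$Y(\tau)=1+\int_0^\tau(\Omega^2u+w+z)\,ds,\qquad Z(\tau)=1+\int_0^\tau Y\,ds.$$

Integrating (13) in time gives $w\lesssim Y$, and then $u\lesssim Z$.

Next we use $E=E_{\rm f}+Wg-\mathbb QP$. The free wave is bounded in $H^2$, and $W$ commutes with spatial derivatives. Lemma 9(i) with $p=r=4$ and (13) therefore give $z\lesssim Y+Z$. It follows that

$$(Y+\Omega Z)'=\Omega^2u+w+z+\Omega Y\le C\Omega\,(Y+\Omega Z).$$

Since $Y(0)+\Omega Z(0)\le2\Omega$, we get $Z(t)\le2e^{C\Omega T}$. Finally, $\|\nabla P(t)\|_4\lesssim u(t)\lesssim Z(t)$. ∎

**Proposition 12.** *For $t<T_*$ we have $\|E_\parallel(t)\|_\infty\lesssim1+R(t)\,\Phi'(R(t))$.*

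*Proof.* For every integer $n\ge1$,

$$\|\mathbb Qh\|_\infty\lesssim\|h\|_2+n\|h\|_\infty+2^{-n/4}\|\nabla h\|_4.$$

To see this, use a Littlewood–Paley decomposition. Bernstein's inequality handles the frequencies below $1$ and above $2^n$. On each dyadic block in between, $\mathbb Q$ has an integrable kernel with a uniform bound.

Take $h=P(t)$ and $n=\lceil4\log_2(2+\|\nabla P(t)\|_4)\rceil$. The claim follows from (9) and Lemma 11. ∎

*Proof of Theorem 5.* Recall that $\Phi(|q|)\lesssim a$. By (7) and Propositions 10 and 12, there is a constant $C_1$ such that

$$\Phi(R(t))\le C_1+C_1\int_0^tR(s)\,\Phi'(R(s))\,ds,\qquad t<T_*.\tag{14}$$

Here we used that the right side is nondecreasing in $t$.

The function $\Phi$ is a $C^1$ diffeomorphism of $[0,\infty)$. Define $\rho(t)$ by requiring $\Phi(\rho(t))$ to equal the right side of (14). Then $\rho$ is $C^1$ and $R\le\rho$. Since $\Phi'$ is nondecreasing,

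$$\Phi'(\rho)\,\rho'=C_1R\,\Phi'(R)\le C_1\rho\,\Phi'(\rho).$$

Thus $\rho'\le C_1\rho$, and $R(t)\le\Phi^{-1}(C_1)e^{C_1T}$ for all $t<T_*$. This contradicts Theorem 3. Hence $T_*=\infty$. ∎

## 5 Finite Energy Solutions

In this section and the next, $V$ has order $k>2$, $\Gamma\in L^\infty$, and $k'=k/(k-1)$. Since $\beta k'=2$, (9) and (11) give

$$\|g_1(t)\|_2+\|g_2(t)\|_{k'}+\|q(t)\|_2+\|q(t)\|_k\lesssim1.\tag{15}$$

The constant depends on $\Gamma$ only through $\|\Gamma\|_\infty$. It depends on the data only through the right side of (9).

*Proof of Theorem 6(b).* If $2<k\le4$, then $(\frac12,\frac1k)$ and $(\frac1{k'},\frac1k)$ lie in $\mathcal T$. In both cases the power of $t-s$ in Lemma 9(i) is at least $-\frac12$. So (15) bounds $Wg(t)$ and $\mathbb QP(t)$ in $L^k$. Their difference is $E-E_{\rm f}$. ∎

We turn to existence. Let $\Gamma_n=J_{1/n}\Gamma$, so that $\Gamma_n\to\Gamma$ boundedly and almost everywhere. Choose $q_0^n,q_1^n\in C_c^\infty$ with $q_0^n\to q_0$ in $L^2\cap L^k$ and $q_1^n\to q_1$ in $L^2$. Set

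$$B_0^n=J_{1/n}B_0,\qquad E_0^n=\mathbb PJ_{1/n}E_0-\mathbb Q(\Gamma_nq_0^n).$$

These data satisfy (3), belong to every $H^s$, and converge in $L^2$ to the given data. Theorem 5 provides global solutions $(E^n,B^n,q^n)$. They obey (9) and (15) uniformly in $n$.

After passing to a subsequence, $(E^n,B^n,\partial_tq^n)$ converges weakly-$*$ in $L^\infty([0,T];L^2)$ for every $T$. Moreover, $q^n(t)\rightharpoonup q(t)$ in $L^2$ for every $t$. The limit $(E,B,q)$ has the integrability of a finite energy solution. It satisfies the linear equations (1) and (3), with the given data for $(E,B)$. It remains to verify (2).

**Lemma 13.** *For every bounded measurable $S\subset\mathbb R^3$, we have $\|\mathcal I(E^n_\perp-E_\perp)(T)\|_{L^2(S)}\to0$.*

*Proof.* The free waves $E^n_{\rm f}$ converge to $E_{\rm f}$ in $C([0,T];L^2)$. So it suffices to consider $G_n=E_\perp^n-E^n_{\rm f}=Wg^n$ and its weak limit $G$.

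By Lemma 9(iv) and (15), $(1-J_\epsilon)G_n=O(\epsilon^{2/k})$ in $L^1([0,T]\times S)$, uniformly in $n$. For fixed $\epsilon$, the functions $J_\epsilon G_n$ are bounded and equicontinuous. This is because $G_n$ is bounded in $L^\infty_tL^2_x$ and $\partial_tG_n$ is bounded in $L^\infty_tH^{-1}_x$. Hence $G_n\to G$ in $L^1([0,T]\times S)$. That is, $\mathcal I(G_n-G)(T)\to0$ in $L^1(S)$.

Lemma 9(ii), with $r=3$ and $p=2$ or $p=k'$, bounds $\mathcal IG_n(T)$ in $L^3$. Fatou's lemma gives the same bound for $\mathcal IG(T)$ on $S$. Interpolation completes the proof. ∎

**Lemma 14.** *Let $h_n\rightharpoonup0$ in $L^2$, with $h_n$ bounded in $L^k$. For every bounded measurable $S$,*

$$\limsup_n\|\mathbb Qh_n\|_{L^2(S)}\le\limsup_n\|h_n\|_{L^2(S)}.$$

*Proof.* For $\varphi\in C_c^\infty$, the commutator $[\varphi,\mathbb Q]$ is compact on $L^2$. Hence $\limsup\|\varphi\,\mathbb Qh_n\|_2\le\limsup\|\varphi h_n\|_2$. Both $h_n$ and $\mathbb Qh_n$ are bounded in $L^k$. So we may let $\varphi\to\mathbf 1_S$ in $L^{2k/(k-2)}$. ∎

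*Proof of Theorem 6(a).* For almost every $x$ we have $E(\cdot,x)\in L^1(0,T)$. Let $\bar q(\cdot,x)$ solve (2) with this force and with data $(q_0(x),q_1(x))$. By (7), it exists on $[0,T]$. We will show that $q=\bar q$.

Fix $M\geq1$ and define

$$S=\{x:\ |x|\le M,\ \ a(0,x)+\mathcal IE(T,x)\le M\},$$

$$d_n(t,x)=|q_0^n-q_0|+|q_1^n-q_1|+\int_0^t|\Gamma_n^{\mathsf T}E^n-\Gamma^{\mathsf T}E|\,ds.$$

We claim that

$$|q^n-\bar q|(t,x)\le C_M\,d_n(t,x)\qquad\text{for }x\in S.\tag{16}$$

By (7), $\bar q$ is bounded on $[0,T]\times S$, and $a^n(\tau,x)\le C_M(1+d_n(t,x))^{k/2}$ for $\tau\le t$ and $x\in S$. If $d_n(t,x)\le1$, both trajectories stay in a fixed ball up to time $t$. On that ball $\nabla V$ is Lipschitz, and (16) follows from Gronwall's inequality. If $d_n(t,x)>1$, then (16) follows from $|q^n|\lesssim(a^n)^{2/k}$.

Set $h_n=\Gamma_nq^n-\Gamma q$. Then

$$\Gamma_n^{\mathsf T}E^n-\Gamma^{\mathsf T}E=\Gamma_n^{\mathsf T}(E_\perp^n-E_\perp)-\Gamma_n^{\mathsf T}\mathbb Qh_n+(\Gamma_n-\Gamma)^{\mathsf T}E.\tag{17}$$

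The first and last terms contribute $o(1)$ to $\|d_n(t)\|_{L^2(S)}$, by Lemma 13 and dominated convergence.

Define the bounded function $y(t)=\limsup_n\|(q^n-\bar q)(t)\|_{L^2(S)}$. Weak lower semicontinuity gives $\|(q-\bar q)(t)\|_{L^2(S)}\le y(t)$. Therefore $\limsup_n\|h_n(t)\|_{L^2(S)}\le2\|\Gamma\|_\infty\,y(t)$.

For each $t$, the sequence $h_n(t)$ satisfies the hypotheses of Lemma 14. So (16), (17) and the reverse Fatou lemma give

$$y(t)\le C_M\int_0^ty(s)\,ds.$$

Thus $y=0$, and $q=\bar q$ on $[0,T]\times S$. As $M\to\infty$, the sets $S$ exhaust $\mathbb R^3$ up to a null set. Hence $q$ solves (2) with the prescribed data. ∎

## 6 Bounds on Higher Moments

We now assume the additional hypotheses of Theorem 6(c). Then $a(0)\in L^2\cap L^\infty$, and the Cauchy data of $E_{\rm f}$ lie in $H^1\times L^2$. By Lemma 9(iii), $\mathcal IE_{\rm f}(T)\in L^2\cap L^\infty$.

**Proposition 15.** *Every finite energy solution satisfies*

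$$\sup_{t\le T}\|a(t)\|_r\le C_0\,r^{k/(k-2)}\qquad\text{for all }r\ge k,$$

*with $C_0$ independent of $r$.*

*Proof.* We first show that all moments are finite. Let $\kappa=\min(\frac k2,\frac32)>1$. Suppose that $a\in L^\infty_tL^r_x$ for some $r\ge2$. We claim that $a\in L^\infty_tL_x^{\kappa r}$.

By (11), $\mathbb Pg_2\in L^\infty_tL_x^{r/\beta}$, and $r/\beta>1$ because $\beta<2$. Moreover,

$$\frac\beta r-\frac1{\kappa r}=\frac{\beta-1}r+\frac{1-1/\kappa}r<\frac12+\frac16=\frac23.$$

Lemma 9(ii), applied to $\mathbb Pg_1$ and $\mathbb Pg_2$, gives $\mathcal IE_\perp(T)\in L^{\kappa r}$. Also $q\in L^\infty_t(L^2\cap L^{kr/2})\subset L^\infty_tL^{\kappa r}$. The claim now follows from (12). Starting from $r=2$ and iterating, we find that $a\in L^\infty_tL^r_x$ for every finite $r\geq2$.

In particular $g\in L^\infty_tL^2_x$. So Lemma 9(ii) gives $\mathcal IE_\perp(T)\in L^2\cap L^\infty$. The first two terms on the right of (12) are therefore bounded independently of $r$.

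Let $m_r=1+\sup_{t\le T}\|a(t)\|_r$. For $r\ge k$ we have $2\le2r/k\le r$. Interpolation with (9) gives

$$\|q\|_r\lesssim\|a\|_{2r/k}^{2/k}\lesssim m_r^{2/k}.$$

Hence (12) yields $m_r\le Cr\,m_r^{2/k}$. Since $m_r$ is finite, $m_r\le(Cr)^{k/(k-2)}$. ∎

*Proof of Theorem 6(c).* Take two finite energy solutions with the same data. Denote differences by $\delta$, and let $b$ be the sum of the two amplitudes. By Proposition 15, $\|b(t)\|_r\le C_0r^{k/(k-2)}$ after enlarging $C_0$.

Let $\Omega$ be large and set $\Lambda=\Omega^{k/(k-2)}$. Where $b\le\Lambda$, both displacements are $O(\Lambda^{2/k})$. There (4) gives $|\delta\nabla V|\lesssim\Omega^2|\delta q|$. Where $b>\Lambda$, (6) gives $|\delta\nabla V|\lesssim b^2$.

Define $c>0$ by $C_0c^{k/(k-2)}=e^{-2}$, and take $r=c\,\Omega$. For large $\Omega$ we have $r\geq\max(k,4)$, and

$$\int_{b>\Lambda}b^4\,dx\le\Lambda^4\big(\|b\|_r/\Lambda\big)^r\le\Lambda^4e^{-2c\Omega}.$$

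Thus $\|\delta\nabla V\|_2\lesssim\Omega^2\|\delta q\|_2+\Lambda^2e^{-c\Omega}$. Now set

$$y^2=\|\delta E\|_2^2+\|\delta B\|_2^2+\|\partial_t\delta q\|_2^2+\Omega^2\|\delta q\|_2^2.$$

The terms containing $\Gamma$ cancel in the derivative of $y^2$, and we obtain

$$(y^2)'\le2\int\big(\Omega^2\delta q-\delta\nabla V\big)\cdot\partial_t\delta q\,dx\le2C_2\,y\,\big(\Omega y+\Lambda^2e^{-c\Omega}\big).$$

The constant $C_2$ is independent of $\Omega$. Since $y(0)=0$, it follows that $y(t)\le\Lambda^2e^{(C_2t-c)\Omega}$.

Letting $\Omega\to\infty$ shows that the two solutions agree for $t<c/C_2$. The constants $c$ and $C_2$ are valid on all of $[0,T]$. Finitely many repetitions therefore give uniqueness on $[0,T]$. ∎

## 7 Proof of Theorem 7

If the leading coefficient of $v$ is positive, then $V$ is admissible and Theorem 5 applies.

Suppose that it is negative. The spatially constant fields $q=\xi(t)e_1$, $E=-q$, $B=0$ solve (1)–(3) provided that

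$$\xi''+\nu\xi'=-2\xi\,v'(\xi^2)-\xi.$$

For large $\xi$, the right side is at least $c\,\xi^3$ for some $c>0$. Take $\xi(0)=\xi_0$ large and $\xi'(0)=0$. Then $\xi$ increases, and

$$\xi'(t)\ge c\,e^{-\nu}\int_0^t\xi^3\,ds\qquad\text{for }t\le1,$$

as long as $\xi$ exists. Hence $\xi$ dominates the solution of $\eta''=ce^{-\nu}\eta^3$ with the same data. By scaling, the lifespan of $\eta$ is a constant multiple of $1/\xi_0$. So for large $\xi_0$, the function $\xi$ tends to infinity at some time $T_0<1$.

Choose $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le2\}$, and take the data

$$q_0=\xi_0\chi e_1,\qquad E_0=-q_0,\qquad B_0=q_1=0.$$

They satisfy (3). The system has propagation speed at most one. So its solution agrees with the spatially constant one on $\{|x|\le2-t\}$, as long as both exist. In particular $q(t,0)=\xi(t)e_1$, and therefore $T_*\le T_0$. ∎
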